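\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem*{Thm}{Theorem}
\newtheorem{Lem}{Lemma}

\DeclareMathOperator{\St}{Stab}
\newcommand{\ph}{\varphi}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}

\begin{document}

\title[On subgroups of Burnside groups of even exponent]
{On nonlocally finite subgroups of free Burnside groups of large even exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E07, 20F05, 20F50}

\begin{abstract}
Let $n\gg1$ be divisible by $2^9$. We show that a subgroup of the free Burnside
group $B(m,n)$ is either locally finite or contains a copy $H$ of $B(\infty,n)$.
This answers the embedding part of a question of Ivanov. Moreover, $H$ can be
chosen so that $\la K\ra^{B(m,n)}\cap H=K$ for each normal subgroup $K$ of $H$
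such that the finite subgroups of $H/K$ satisfy two explicit conditions.
For $n=2^k$ these hold whenever $H/K$ has exponent $2^j$ with
$j\le k-O(\sqrt k)$.
\end{abstract}
\maketitle

We say that a group has {\em exponent} $n$ if it satisfies the law $x^n=1$, and we
write $B(m,n)=F_m/F_m^n$ for the free group of rank $m\le\infty$ in this variety.
Let $\la K\ra^G$ denote the normal closure of $K$ in $G$. If
$\la K\ra^G\cap H=K$ for all normal subgroups $K$ of a subgroup $H\le G$, then $H$
is termed a {\em $Q$-subgroup} of $G$. For a given $K$, this equality says that
$H/K$ embeds naturally in a quotient of $G$.

For large odd $n$, much is known about free subgroups of $B(m,n)$.
Shirvanian \cite{Sh76} embedded $B(\infty,n)$ in $B(2,n)$, and Atabekian found a
copy of $B(\infty,n)$ in each noncyclic subgroup of $B(m,n)$, eventually for all
odd $n\ge1003$ \cite{A09}. Copies that are $Q$-subgroups were constructed by
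Ol'shanskii and Sapir \cite{OS02} and by Sonkin \cite{S03}; see also \cite{CG19}.
Ivanov \cite{I03} proved that, for odd $n\gg1$, there is such a $Q$-subgroup of
$B(m,n)$ inside each noncyclic subgroup.

The structure of $B(m,n)$ for large even $n$ was described by Ivanov \cite{I94}
when $2^9\mid n$, by Lysenok \cite{L96} when $16\mid n$ and, geometrically, by
Coulon \cite{C18} when $128\mid n$. Ivanov and Ol'shanskii \cite{IO97} classified
the infinite locally finite subgroups, and $B(\infty,n)$ is known to embed in
$B(2,n)$ for $n=2^k\gg1$. For these exponents it is asked in \cite{I03} whether
each nonlocally finite subgroup of $B(m,n)$ contains $B(\infty,n)$, and whether
such embeddings can have the $Q$-property. We answer the first question
affirmatively, and we prove the $Q$-property for the following class of quotients.

Given elements $c,h$ of a group, we put $c_i=h^ich^{-i}$ and
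$[c,h]=chc^{-1}h^{-1}$. For even $n$, call a group $M$ of exponent $n$
{\em $\nu$-tame} if
\begin{enumerate}
\item[$T1$] finite subgroups of $M$ satisfy the law $[x^{n/2},y]=1$;
\item[$T2$] $c_\nu\in\la c_0,\dots,c_{\nu-1}\ra$ whenever $c,h\in M$ and
$\la c_0,\dots,c_\nu\ra$ is a finite 2-group.
\end{enumerate}
For instance, a group of exponent $n/2$ is $\nu$-tame if its elements have order
at most $\nu$, or if its finite 2-subgroups have order at most $2^\nu$. So are all
groups of exponent $n$ without involutions. Accordingly, for odd $n$ we regard all
groups of exponent $n$ as $\nu$-tame.

\begin{Thm}
There are absolute constants $\kappa$ and $n_0$ with the following property. Let
$n\ge n_0$ be odd or divisible by $2^9$, let
$\nu(n)=\lfloor ne^{-\kappa\sqrt{\log n}}\rfloor$, and let $\HH$ be a subgroup of
$B(m,n)$ that is not locally finite. Then $\HH$ contains a subgroup
$H\cong B(\infty,n)$ such that
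$$\la K\ra^{B(m,n)}\cap H=K$$
whenever $K$ is normal in $H$ and $H/K$ is $\nu(n)$-tame. In particular, each
countable $\nu(n)$-tame group embeds in a quotient of $\HH$.
\end{Thm}

The odd case is the theorem of \cite{I03}, from which we take the idea of attaching
a prescribed group along long words of $\HH$. We use the geometric form of iterated
small cancellation due to Delzant and Gromov \cite{DG08} and Coulon
\cite{C16}, \cite{C18}. Since the attached group has 2-subgroups that vary with $n$,
we carry out the induction in full. Lemmas 2--6 follow the pattern of \cite{C18},
in particular in lifting finite subgroups and correcting them by rotations. The use
of dihedral laws and of statements like Lemma 1(b) goes back to \cite{I94},
\cite{L96}; see also \cite{L07}. The choice of a stage at which $\HH$ has short
generators is similar to that in \cite{CS22}. The additional ingredients are the
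markings, the form of conditions $A2$ and $G2$, and Lemma 1(c).

\medskip
{\em Proof of Theorem.} By \cite{I03}, we may assume that $2^9\mid n$.
We start with the algebraic part of the induction. Let $D$ be the dihedral group of
order $2n$, and let $V(E)$ be the verbal subgroup of a group $E$ defined by all laws
of $D$. Among these laws are
\begin{equation}\label{laws}
x^n=[x^2,y^2]=[x^{n/2},y]=[[x^2,y],x]=1 .
\end{equation}
Note that $[[h^2,c],h]=1$ means $c_3c_1^{-1}=c_2c_0^{-1}$. A group $E$ is
{\em special} if it has a finite normal 2-subgroup, its {\em radical}, with infinite
cyclic or infinite dihedral quotient. A group is {\em thin} if it is special or is
a finite 2-group. Subgroups of thin groups are thin.

Fix $\nu\in\{1,\nu(n)\}$ and a $\nu$-tame group $M$; when $\nu=1$ we take $M$
trivial. A {\em marking} of a group $G$ assigns to each finite 2-subgroup $C$ an
$M$-conjugacy class of homomorphisms $C\to M$, called {\em marks}. We require that
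if $gCg^{-1}\le C'$ and $\ph$ is a mark of $C'$, then $x\mapsto\ph(gxg^{-1})$ is a
mark of $C$. An element of a finite 2-subgroup is {\em null} if the marks kill it;
this does not depend on the subgroup. The marking is {\em trivial} if all marks are
trivial. A marked group $G$ is {\em admissible} if the following hold.
\begin{enumerate}
\item[$A1$] Let $C$ be a finite normal 2-subgroup of a group $E$, with $E/C$ free
of finite rank or infinite dihedral. If $f:E\to G$ is a homomorphism,
$x\in C\cap V(E)$ and $f(x)$ is null, then $f(x)=1$.
\item[$A2$] Let $c,h\in G$, and let $N$ be a 3-generator subgroup normalized by $h$.
If $\la N,c_0,\dots,c_4\ra$ is a finite 2-group of null elements and
$[c_0,c_4]\in N$, then $[[h^2,c],h]=1$.
\end{enumerate}
Free groups are admissible, and so is $M$, marked by inclusions. Subgroups of
admissible groups are admissible.

\begin{Lem}
Let $G$ be admissible.

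{\rm(a)} A finite 2-subgroup of null elements satisfies the laws of $D$. If
$c_0,\dots,c_8$ lie in such a subgroup, then $[[h^2,c],h]=1$.

{\rm(b)} If $\la c_0,\dots,c_{\nu+8}\ra$ is a finite 2-group, then $h$ normalizes it.

{\rm(c)} There is an absolute constant $\ell$ with the following property. Suppose
that the marking is trivial and that the conjugates of $c\in G$ by all words of
length at most $\ell$ in $x,y\in G$ generate a finite 2-group. Then $x$ and $y$
normalize this group.
\end{Lem}

\begin{proof}
(a) The first claim is $A1$ for $E=C\times\ZZ$. Put $e=[c_0,c_4]$. Commutators are
products of squares, so $e_0,\dots,e_4$ commute by \eqref{laws}. By $A2$ for $e,h$
and the trivial subgroup, the finite group $N=\la e_0,e_1,e_2\ra$ contains $e_3$.
Thus $h$ normalizes $N$, and $A2$ applies to $c,h,N$.

(b) Let $\ph$ be a mark of the given group. There is $u\in M$ with
$\ph(c_i)=u^i\ph(c)u^{-i}$ for $0\le i\le\nu+8$. By $T2$, the element $e=c_\nu w$ is
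null for some $w\in\la c_0,\dots,c_{\nu-1}\ra$. By (a), $e_3\in\la e_0,e_1,e_2\ra$.
Hence $c_{\nu+3}\in\la c_0,\dots,c_{\nu+2}\ra$, which implies (b).

(c) Let $\Gamma$ be the free group on $x,y$. Let $\Lambda$ be the quotient of the
ring $\ZZ\Gamma$ by the relations $(h-1)(h^2-1)=0$, that is, $h^2=h+1-h^{-1}$, for
all $h\in\Gamma$. We claim that the additive group of $\Lambda$ is finitely
generated. If $u,u'$ are powers of $x$, then the relation for $h=yu$ gives
$$yuy=y+u^{-1}-u^{-1}y^{-1}u^{-1}.$$
Since $y^{-1}=1+y-y^2$, it follows that $yuy^{-1}$ equals $u^{-1}y^{-1}u^{-1}y$
modulo words with at most one letter $y^{\pm1}$. Therefore $yuy^{-1}u'y$ is a
combination of words with at most two such letters. The same holds with $y$ and
$y^{-1}$ exchanged. So every word is a combination of words with at most two letters
$y^{\pm1}$. All powers of $x$ are combinations of $1,x,x^{-1}$, and the claim follows.

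Consider the quotient $C\rtimes\Gamma$ of the free group $\Gamma*\la c\ra$ by the
relations
\begin{equation}\label{univ}
[e^2,e'^2]=[[h^2,e],h]=1,
\end{equation}
where $h\in\Gamma$ and $e,e'$ run over the normal closure of $c$, whose image is $C$.
The group $C/C^2$ is a cyclic $\Lambda/2\Lambda$-module, hence is finite. Then
$(C/C^2)\rtimes\Gamma$ is finitely presented, so the abelian group $C^2$ is the normal
closure of a finite set. As $C$ acts on it through $C/C^2$, it is a finitely generated
$\Lambda$-module. Thus $C$ is finitely generated, say by the $wcw^{-1}$ with
$|w|\le j$. The equations expressing the $wcw^{-1}$ with $|w|=j+1$ in these generators
follow from finitely many of the relations \eqref{univ}. By (a), these finitely many
relations hold in $G$ if $\ell$ is large enough.
\end{proof}

\begin{Lem}
Let $E$ be a special subgroup of an admissible group, with radical $F$, and let
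$r\in E$ generate the maximal infinite cyclic subgroup of $E/F$.

{\rm(a)} $E^n=\la r^n\ra$. The element $r^{n/2}$ centralizes $F$ and is inverted by
each element that maps to a reflection of $E/F$.

{\rm(b)} The group $\bar E=E/E^n$ has a homomorphism $q:\bar E\to D$ with kernel $F$
that sends $r$ to a rotation of order $n$. The involution $r^{n/2}$ is central in
$\bar E$. There is an admissible marking of $\bar E$ such that $E\to\bar E$ preserves
the marks of finite subgroups.

{\rm(c)} For any null $f_1,\dots,f_6\in F$ there is $y\in\bar E$ commuting with all
$f_i$ such that $q(y)=q(r)^{n/4}$ and $[y,c]$ is central for all null $c\in\bar E$.
\end{Lem}

\begin{proof}
Either $E=F\rtimes\la r\ra$, or $E=E_1*_FE_2$ with $|E_i:F|=2$. In both cases the
definition of a marking gives a homomorphism $\ph:E\to M$ whose restrictions to finite
subgroups are marks. Its image is finite. By $A1$, the map
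$$E\to E/F\times E/V(E)\times\ph(E)$$
is injective. By \eqref{laws} and $T1$, the last two factors have exponent $n$ and
central $(n/2)$th powers. This gives (a), the map $q$ and the centrality of $r^{n/2}$.
It also shows that $\bar E$ embeds in $D\times E/V(E)\times\ph(E)$, so that
\begin{equation}\label{sep}
V(\bar E)\cap\ker\ph=1\quad\text{in }\bar E .
\end{equation}
Mark $\bar E$ by the restrictions of $\ph$. Then $A1$ and $A2$ follow from \eqref{sep}.

For (c), put $y_0=r^2$, $y_i=y_{i-1}f_iy_{i-1}f_i^{-1}$ and $y=y_6^{n/2^9}$. Clearly
$q(y)=q(r)^{n/4}$. Substitute arbitrary elements of $D$ for $r$ and the $f_i$ in the
word $y$. The value is $r^{n/4}$ if all of them are rotations, and is 1 otherwise.
Hence $[y,f_i]=1$ and $[[y,c],c']=1$ are laws of $D$, and (c) follows from \eqref{sep}.
\end{proof}

We turn to geometry. The following is the small cancellation theorem of \cite{DG08},
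in the form given in \cite[Sects.~4, 5.1]{C16} and \cite[Appendix A]{CS21}, together
with basic properties of the cone-off. There are absolute positive constants
$\delta,\delta_0,\Delta_0,\rho_0$ with the following property. Let $\rho\ge\rho_0$,
and let $G$ act on a $\delta'$-hyperbolic length space $X'$, where
$\delta'\le\delta_0$. Consider a $G$-invariant family of pairs $(R,Y)$, where
$Y\subset X'$ is strongly quasiconvex and $R$ is normal in $\St(Y)$. The
{\em overlap} of two sets is the diameter of the intersection of their
$5\delta'$-neighborhoods. Assume that distinct members have overlap at most
$\Delta_0$, and that nontrivial elements of the groups $R$ have stable translation
length at least $10\pi\sinh\rho$. Attach a hyperbolic cone of radius $\rho$ to each
$Y$ to get a space $\dot X$. Let $\N$ be generated by all the $R$, and put
$\bar G=G/\N$, $\bar X=\dot X/\N$. Then:
\begin{enumerate}
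\item[$S1$] $\bar X$ is a $\delta$-hyperbolic length space, the map $X'\to\bar X$ is
1-Lipschitz, and distinct apices are at least $2\rho$ apart.
\item[$S2$] If $v$ is the apex over $Y$, then $\St(\bar v)=\St(Y)/R$.
\item[$S3$] Call a point {\em regular} if it is at distance at least $\rho/4$ from all
apices. Nontrivial elements of $\N$ move regular points by at least $\rho/5$.
\item[$S4$] Points of $X'$ at distance $t<2\rho$ in $\dot X$ are at distance at most
$\pi\sinh(t/2)$ in $X'$. If $g\in\St(Y)$ moves all points of $Y$ by at least
$\pi\sinh\rho$, then it moves the points at distance $t\le\rho/4$ from $v$ by $2t$.
\end{enumerate}

From now on $X$ is a $\delta$-hyperbolic length space, and $\lambda X$ is $X$ with its
metric multiplied by $\lambda$. A segment $[p,p']$ is a path of length at most
$|p-p'|+1$. Rays and axes are local quasigeodesics with fixed constants. We write
$\|g\|$ for the stable translation length and put $\|S\|=\sup_{s\in S}\|s\|$.
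Constants in $O(\cdot)$ depend only on $\delta$. We use the following standard facts;
see \cite[Sects.~2, 3]{C16}.
\begin{enumerate}
\item[$H1$] If $g$ moves $p,p'$ by at most $t$, where $t\ge1$, then it moves $[p,p']$
by at most $t+O(1)$. Outside end pieces of length $O(t)$, it acts on $[p,p']$ as a
shift by $\pm\|g\|$, up to an error $O(1)$.
\item[$H2$] A group with bounded orbits moves some point by $O(1)$. A group without
loxodromic elements has bounded orbits or fixes a point at infinity.
\item[$H3$] A finite set $S$ moves some point by at most $\|S\cup S^2\|+O(1)$.
\item[$H4$] A suitable open $O(1)$-neighborhood of an $O(1)$-quasiconvex set is
strongly quasiconvex.
\end{enumerate}
For $H3$, apply \cite[Theorem 1.4]{BF21} to an ultrapower of $X$, which is geodesic.

Choose sufficiently large constants $d,\rho,\kappa,n_0$, in this order. The sign
$\lesssim$ allows a factor depending only on $d$ and $\rho$. Put
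$$
a=(\log n)^2,\quad \lambda_0=e^{-\sqrt{\log n}},\quad
\theta=1-\frac{\kappa}{4\sqrt{\log n}},\quad \tau_\nu=\lambda_0^2\,\nu^{-1/\theta}.
$$
Since $\nu(n)^{1/\theta}\le\nu(n)\,n^{2(1-\theta)}\le n\lambda_0^4$, we have
\begin{equation}\label{par}
n\tau_\nu\ge\lambda_0^{-2},\qquad \lambda_0^{1-\theta}=e^{-\kappa/4}.
\end{equation}
If an admissible group $G$ acts on $X$, we call $(G,X)$ a {\em $\nu$-pair} provided
that
\begin{enumerate}
\item[$G1$] each $g\in G$ satisfies $g^n=1$ or $\|g\|\ge\tau_\nu$;
\item[$G2$] if a set $S\subset G$ moves $p,p'$ by at most $d$ and
$|p-p'|\ge a(1+\nu\|S\|^\theta)$, then $\la S\ra$ is thin.
\end{enumerate}
A free group acting on its Cayley tree, with edges longer than $d$, is a 1-pair.
A 1-pair is also a $\nu(n)$-pair with trivial marking, for any $M$.

\begin{Lem}
Let $(G,X)$ be a $\nu$-pair.

{\rm(a)} The stabilizer $E(h)$ of the pair of ends of a loxodromic element $h$ is
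special.

{\rm(b)} If $S\subset G$ moves $p,p'$ by at most $t$, where $t\ge1$, and $\la S\ra$ is
not thin, then
$$|p-p'|\le a(1+\nu\|S\|^\theta)+O(t+\nu\|S\|).$$
\end{Lem}

\begin{proof}
(a) Let $E^+$ be the subgroup fixing both ends. It carries the homogeneous Busemann
quasimorphism $\beta$, which has defect $O(1)$ and satisfies $|\beta(g)|=\|g\|$. The
commutators of $E^+$ therefore move an axis of $h$ by $O(1)$, and by $G2$ they generate
a thin group. So $E^+$ is amenable and $\beta$ is a homomorphism. By $G1$, its image is
cyclic and its kernel is periodic. The kernel is thin by $G2$, hence is a finite
2-group. Elements of $E(h)\setminus E^+$ change the sign of $\beta$, and (a) follows.

(b) Assume that the inequality fails for a large implied constant. If $\|S\|\le d/2$,
then $H1$ and $G2$ show that $\la S\ra$ is thin. Otherwise $S$ contains a loxodromic
element $h$. Put
$$T=\{h^i[h,s]h^{-i}\mid s\in S,\ 0\le i\le\nu+8\},\qquad T'=T\cup hTh^{-1}.$$
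By $H1$, the set $T'$ moves $[p,p']$ by $O(1)$ outside end pieces of length
$O(t+\nu\|S\|)$. In particular $\|T'\|\le d/2\le\|S\|$, so $\la T'\ra$ is thin by $G2$.
If $\la T\ra$ is finite, then $h$ normalizes it by Lemma 1(b). If it is infinite, then
$\la T\ra$, $\la T'\ra$ and $h\la T\ra h^{-1}$ have the same two limit points, which
must be the ends of $h$. In both cases $T\subset E(h)$. Hence $shs^{-1}\in E(h)$ for
all $s\in S$, and so $S\subset E(h)$. By (a), $\la S\ra$ is thin.
\end{proof}

Let $(G,X)$ be a $\nu$-pair and $0<\lambda\le\lambda_0$. Suppose that a family of pairs
$(R,Y)$ in $X'=\lambda X$ satisfies the hypotheses of the small cancellation theorem.
We call $(\bar G,\bar X)$ a {\em filling} in each of the following two cases.

{\em Type 1.} Each $\St(Y)$ is a special group $E$, and $R=E^n$.

{\em Type 2.} The marking of $G$ is trivial and the family is the orbit of one pair
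$(R,Y)$. Here $\St(Y)=F\times P$, where $F$ is a finite 2-group and $P$ is a free group
whose nontrivial elements have stable length at least $10\pi\sinh\rho$ in $\lambda X$.
Moreover, $R\le P$ and $\K=P/R$ is an admissible group of exponent $n$.

In both cases the groups $\St(\bar v)$ are admissible and have exponent $n$. For type 1
this is Lemma 2. For type 2, we mark $F\times\K$ through the projection to $\K$ and note
that $V(F)=1$ by Lemma 1(a). We choose these markings equivariantly.

We need two remarks on small displacements. Let $t\le\rho/100$. First, if a set
$\bar S\subset\bar G$ moves $\bar p$ by at most $t$ and fixes no apex, then by $S1$ the
point $\bar p$ is within $t/2$ of the image of $X$. Second, let $p\in\dot X$ be regular
and let $\bar g$ move $\bar p$ by $t$. By $S3$, exactly one preimage of $\bar g$ moves
$p$ by less than $\rho/10$, and it moves $p$ by $t$. We call it the {\em local lift} of
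$\bar g$ at $p$. Local lifts respect products whenever all three are defined, and they
agree at regular points at most 2 apart.

An element $g\in\St(\bar v)$ is a {\em rotation at} $\bar v$ if $q(g)$ is a nontrivial
rotation of $D$ (type 1), or if $g\notin F$ (type 2). Some power $g'$ of $g$ has the
property that all its preimages in $\St(Y)$ have stable length at least $\pi\sinh\rho$
in $\lambda X$. Indeed, for type 1 take $q(g')=q(r)^j$ with $n/4\le j\le3n/4$, and for
type 2 take $g'=g$. By $S1$, $S2$ and $S4$, the element $g'$ moves the points at distance
$\rho/20$ from $\bar v$ by $\rho/10$. Now $H1$ shows that
\begin{equation}\label{rot}
\text{points moved by at most $\rho/100$ by all of $\la g\ra$ are within $\rho/20$ of }
\bar v .
\end{equation}

\begin{Lem}
In a filling, the subgroups of $G$ with bounded orbits embed in $\bar G$, and $\bar G$
has an admissible marking for which $G\to\bar G$ preserves marks.
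\end{Lem}

\begin{proof}
The first claim follows from $H2$ and $S3$. By a {\em lift} of a finite subgroup
$C\le\bar G$ we mean a homomorphic section $C\to G$. By $H2$, each lift consists of the
local lifts at some point of $X$ that it moves by $O(1)$.

If $C$ contains a rotation at $\bar v$, then $H2$ and \eqref{rot} show that $C$ has no
lift and that $\bar v$ is the unique apex fixed by $C$. If $C$ contains no rotation,
then it has a lift. Indeed, if $C$ fixes no apex, we take local lifts. If $C$ fixes an
apex, then it lies in $F$ or, for type 1, in the isomorphic image of a finite subgroup
$\la F,e\ra$ of $E$, where $e$ maps to a reflection.

{\em Any two lifts of $C$ are conjugate, as homomorphisms to $G$.} To see this, join the
two corresponding points of $\bar X$ by a segment; $C$ moves it by $O(1)$. The conjugacy
class of the local lift is constant along regular parts of the segment. Where the
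segment first enters and last leaves the ball of radius $\rho/4$ about an apex, we may
take the two local lifts $\sigma,\sigma'$ with values in the same group $\St(Y)$. For
type 2 both take values in $F$, so they coincide. For type 1 they coincide on $C\cap F$.
If $C\not\le F$, then $C=\la C\cap F,c\ra$, where $q(c)$ is a reflection, and
$\sigma'(c)=r^{nj}\sigma(c)$ for some $j$. By Lemma 2(a), $r^{nj/2}$ conjugates $\sigma$
to $\sigma'$.

Mark a finite 2-subgroup of $\bar G$ through its lift if it has one, and otherwise
through the unique group $\St(\bar v)$ containing it. On the subgroups of $\St(\bar v)$
that have lifts, this agrees with the marking of $\St(\bar v)$. Hence we get a marking
of $\bar G$.

Let us check $A1$ for $f:E\to\bar G$. If $f(C)$ contains a rotation at $\bar v$, then
$f(E)$ lies in the admissible group $\St(\bar v)$. Otherwise $f(C)$ has a lift $\sigma$.
By $A1$ for $G$, it suffices to extend $\sigma f|_C$ to a homomorphism $E\to G$. If $E/C$
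is free, then $E$ splits and the extension exists because lifts are conjugate. If
$E=E_1*_CE_2$, then for the same reason it suffices to extend $f|_C$ to homomorphisms
$f_i:E_i\to\bar G$ whose images have lifts. We take $f_i=f|_{E_i}$ unless $f(E_i)$
contains a rotation at some $\bar v$. In that case, for type 2, compose $f$ with the
projection $F\times\K\to F$. For type 1, the group $qf(C)$ is trivial or is generated by
a reflection, and has index 2 in $qf(E_i)$. So $qf(E_i)$ is generated by $qf(C)$ and
$q(r)^{n/2}$. Put $f_i(x)=f(x)r^{n/2}$ for $x\in E_i\setminus C$. Since $r^{n/2}$ is a
central involution, $f_i$ is a homomorphism, and $qf_i(E_i)=qf(C)$ as required.

Let us check $A2$. Put $C=\la N,c_0,\dots,c_4\ra$, $C_0=\la N,c_0,\dots,c_3\ra$ and
$C_1=hC_0h^{-1}$. Suppose first that $C$ has a lift $\sigma$. As lifts of $C_0$ are
conjugate, there is $h'\in G$ with $h'\sigma(x)h'^{-1}=\sigma(hxh^{-1})$ for all
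$x\in C_0$. Then $A2$ for $G$ gives $c_3c_1^{-1}=c_2c_0^{-1}$.

Now suppose that $C$ contains a rotation at $\bar v$. If $C_0$ has no lift, then $\bar v$
is the only apex fixed by $C_0$, and likewise by $C_1$. Hence $h\in\St(\bar v)$, and we
are done. Otherwise the filling has type 1, and $q(C_0)$, $q(C_1)$ are generated by
distinct reflections. So $N,c_1,c_2,c_3$ lie in $F$, and these reflections are $q(c_0)$,
$q(c_4)$. They commute because $[c_0,c_4]\in N$, hence they differ by $q(r)^{n/2}$. Apply
Lemma 2(c) to $c_1,c_2,c_3$ and three generators of $N$, and replace $h$ by $yh$. The
group $N$ is still normalized and $c_0,\dots,c_3$ are unchanged, while $c_4$ becomes
$c_4'=[y,c_4]c_4$. We have $[c_0,c_4']=[c_0,c_4]$ and $q(c_4')=q(c_0)$. Thus
$\la C_0,c_4'\ra$ is a finite 2-group of null elements that has a lift, and the first
case applies.
\end{proof}

\begin{Lem}
Suppose that in a filling we have $\bar g^n=1$ for all $g\in G$ with
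$\lambda\|g\|\le a\tau_\nu$, where $\|g\|$ is measured in $X$. Then $(\bar G,\bar X)$ is
a $\nu$-pair.
\end{Lem}

\begin{proof}
Let $\|\bar g\|<\tau_\nu$ and $J=\lfloor1/\tau_\nu\rfloor$. By $H3$, the elements
$\bar g^j$ with $|j|\le J$ move some point by $O(1)$. If $\bar g$ fixes an apex, then
$\bar g^n=1$. Otherwise we may take this point in the image of $X$. If $g$ is the local
lift of $\bar g$, then $g^J$ is that of $\bar g^J$, and $\lambda J\|g\|\lesssim1$ by $S4$.
So $\lambda\|g\|\le a\tau_\nu$, which proves $G1$.

To prove $G2$, let $\bar S$ move by at most $d$ two points at distance
$L\ge a(1+\nu\|\bar S\|^\theta)$. Let $I$ be the middle half of a segment between them.
We claim that
\begin{equation}\label{pow}
\text{$\bar t^{\,j}$ moves $I$ by $O(1)$ if $\bar t\in\bar S\cup\bar S^2$,
$1\le j\le n$ and $j\|\bar t\|\le1$.}
\end{equation}
For $j=1$ this holds outside end pieces of length $O(d)$, by $H1$. If it holds on a
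subsegment for all relevant $j\le2^i$, then for $j\le2^{i+1}$ the displacement is at most
doubled. By $H1$, the original bound is restored on removing further end pieces of length
$O(1)$. In total we remove $O(d+\log n)<a/4$ at each end, and \eqref{pow} follows.

Suppose that $\bar S$ fixes an apex $\bar v$. By \eqref{rot} and \eqref{pow}, the set
$\bar S\cup\bar S^2$ contains no rotation at $\bar v$. So $\la\bar S\ra$ lies in $F$ or in
an extension of $F$ of index 2, and is thin.

Otherwise $I$ is within $d$ of the image of $X$, and so consists of regular points.
Lifting $I$ in short steps, we get a set $S$ of local lifts of $\bar S$ common to all
steps. Move the two ends of the lift to nearby points $p,p'\in X$. Then
$\lambda|p-p'|\ge L/3$, and by $S4$ the set $S$ moves $p,p'$ in $X$ by $\lesssim1/\lambda$.
Moreover,
\begin{equation}\label{len}
\lambda\|s\|\lesssim\|\bar s\|\qquad\text{for all }s\in S.
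\end{equation}
This is clear if $\|\bar s\|\ge1$. If $0<\|\bar s\|<1$, then
$j=\lfloor1/\|\bar s\|\rfloor\le n$ by $G1$ and \eqref{par}, and $\lambda j\|s\|\lesssim1$
by \eqref{pow} and $S4$. If $\|\bar s\|=0$, then $\bar s^n=1$, and \eqref{pow} shows that
$s^n$ is the local lift of 1. So $s^n=1$.

By \eqref{par}, \eqref{len} and $\|\bar S\|\le d$, the bound of Lemma 3(b) for $S$,
multiplied by $\lambda$, is
$$
\lesssim\lambda a+\lambda^{1-\theta}a\nu\|\bar S\|^\theta+1+\nu\|\bar S\|
\lesssim(\lambda_0+e^{-\kappa/4}+a^{-1})L .
$$
For large $\kappa$ and $n$ it is therefore less than $L/3$, so $\la S\ra$ is thin. If
$\la S\ra$ is finite, we are done. If it is special, then some $t\in S\cup S^2$ has
infinite order. So does $\bar t$, for otherwise \eqref{pow} would give $t^n=1$ as above.
Thus $\la\bar S\ra$ is an infinite quotient of a special group, and is special.
\end{proof}

\begin{Lem}
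Each $\nu$-pair $(G,X)=(G_0,X_0)$ starts a sequence of $\nu$-pairs $(G_k,X_k)$, with
epimorphisms $G_k\to G_{k+1}$ and equivariant $\lambda_0$-Lipschitz maps $X_k\to X_{k+1}$,
such that $\varinjlim G_k=G/G^n$. The group $G/G^n$ is admissible, and the subgroups of
$G$ with bounded orbits embed in it. If all subgroups with bounded orbits are finite in
$G$, then the same holds in each $G_k$.
\end{Lem}

\begin{proof}
Take all groups $E=E(h)$ with $0<\|h\|\le\nu^{-1/\theta}$. Let $R=E^n=\la r^n\ra$, and let
$Y$ be the neighborhood given by $H4$ of the union of all axes of $h$. If two sets $Y$ had
overlap greater than $2a$, then by $G2$ the corresponding elements $r$ would generate a
thin group, and the groups $E$ would coincide. Also $2a\lambda_0\le\Delta_0$, and
$\lambda_0\|r^n\|\ge\lambda_0^{-1}$ by \eqref{par}. So we get a filling $(G_1,X_1)$ of
type 1 with $\lambda=\lambda_0$. Lemma 5 applies because
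$a\tau_\nu/\lambda_0\le\nu^{-1/\theta}$, and we iterate.

Only $n$th powers are killed, and the stable length of each element eventually drops below
$\tau_\nu$. Hence the limit is $G/G^n$. Finite subgroups, conjugations between them and
the data in $A1$, $A2$ involve finitely many elements and relations, so they come from some
$G_k$. Thus the claims on $G/G^n$ follow from Lemma 4. Finally, a subgroup of $G_{k+1}$
with bounded orbits either lies in a finite group $\St(\bar v)$, or has a local lift at a
point of $X_k$. This lift has bounded orbits in $X_k$ by $S4$.
\end{proof}

In particular, free Burnside groups of exponent $n$ are admissible with the trivial
marking. Let $(G,X)$ be a 1-pair. Call a free subgroup $P\le G$ {\em separated} if there
are $\lambda\in[\lambda_0^2,\lambda_0]$ and a strongly quasiconvex set $Y$ with the
following properties. First, $\St(Y)=F\times P$ for a finite 2-group $F$. Second, in
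$\lambda X$ distinct translates of $Y$ have overlap at most $\Delta_0$, and nontrivial
elements of $P$ have stable length at least $10\pi\sinh\rho$. This notion does not
involve $M$.

\begin{Lem}
Let $P\le G$ be separated and let $M$ be $\nu(n)$-tame. Each epimorphism of $P$ onto an
admissible group $\K$ of exponent $n$ extends to a homomorphism of $G$ onto an admissible
group of exponent $n$ containing $\K$. In particular, the image of $P$ in $G/G^n$ is
$P/P^n$.
\end{Lem}

\begin{proof}
Regard $(G,X)$ as a $\nu$-pair with $\nu=\nu(n)$, and form the filling of type 2 with
$P/R=\K$. If $\lambda\|g\|\le a\tau_\nu$, then $\|g\|\le a\nu^{-1/\theta}<\tau_1$, so
$g^n=1$. By Lemma 5, $(\bar G,\bar X)$ is a $\nu$-pair. The subgroup $\K$ fixes an apex,
so by Lemma 6 it embeds in the admissible group $\bar G/\bar G^n$. For the last claim,
take $\K=P/P^n$.
\end{proof}

It remains to find separated subgroups. Apply Lemma 6 with $\nu=1$ to $F_m$ acting on its
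Cayley tree with long edges. We obtain 1-pairs $(G_k,X_k)$ with limit $B(m,n)$.

\begin{Lem}
For some $k$, the preimage of $\HH$ in $G_k$ contains a separated subgroup of rank 2.
\end{Lem}

\begin{proof}
Choose a finite set $S=S^{-1}\ni1$ in $F_m$ whose image generates an infinite subgroup of
$\HH$. Take $k$ so large that $S$ moves a point of $X_k$ by at most 1, and work in $G_k$.
Since its image in $B(m,n)$ is infinite, $\la S\ra$ is neither finite nor thin. So its
orbits are unbounded, by Lemma 6. It contains a loxodromic element, for otherwise, by $H1$
and $H2$, the set $S$ would move a ray by $O(1)$, contrary to $G2$.

The minimal displacement of $S^j$ thus tends to infinity, and it at most doubles when $j$
doubles. Stop when it first exceeds a large constant. By $H3$, we get a point $o$ moved by
$O(1)$ by $S^j$ and a loxodromic element $g\in S^{2j}$, with $1\le\|g\|=O(1)$, whose axis
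$A$ passes within $O(1)$ of $o$. Choose $u\in S\setminus E(g)$. We identify axes that have
the same ends. By Lemma 3(b), applied to two conjugates of $g$,
\begin{equation}\label{ax}
\text{distinct translates of $A$ stay $O(a)$-close only along length $O(a)$.}
\end{equation}

Put $x=g^{\lceil1/\lambda_0\rceil}$, $y=uxu^{-1}$ and $L=\|x\|$. Then $L$ is comparable to
$1/\lambda_0$, and so is much larger than $a$. Let $T$ be the Cayley tree of the free group
$\Gamma$ on $x,y$. Assign the axis $wA$ to the edge $(w,wx)$ and the axis $wuA$ to the edge
$(w,wy)$. A reduced path in $T$ splits at its {\em corners} into {\em runs}, the maximal
subpaths labelled by powers of one letter. Under $w\mapsto wo$, a run of $j$ edges gives a
segment of length $jL+O(1)$ within $O(1)$ of its axis. Consecutive runs have distinct axes.
By \eqref{ax}, the Gromov products at the corners are $O(a)$. Hence the broken line of a
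reduced path with $j$ edges is $O(a)$-close to a segment, of length at least $j(L-O(a))$.
In particular, $\Gamma$ embeds in $G_k$.

For an edge $e$, let $F_e$ be the radical of the stabilizer of its axis. Say that
$c\in G_k$ {\em holds} a set of edges if $c\in F_e$ for each edge $e$ of the set. The finite
2-group $F=\bigcap_eF_e$ is normalized by $\Gamma$. By $A1$, $F\cap V(F\Gamma)=1$, so
$V(\Gamma)$ centralizes $F$.

{\em There is a word $Z$, independent of $n$ and $\HH$, such that an element holding a path
labelled $Z$ lies in $F$.} Indeed, if $c$ holds $e,he,\dots,h^9e$, where $h\in\Gamma$, then
$h^{-i}ch^i\in F_e$ for $0\le i\le9$, and hence for all $i$ by Lemma 1(b). So an element
holding a path labelled by the tenth power of a cyclically reduced word holds the whole
periodic line. In the same way, by Lemma 1(c), an element holding a ball of radius $\ell+1$
holds all of $T$. Let $w_1,\dots,w_p$ be the reduced words of length $2\ell+3$ that begin
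with $x$. Put $Z_0=y$ and $Z_i=h_i^{10}$, where $h_i$ is a reduced word that begins with
$w_i$ and ends with $Z_{i-1}$. The word $Z=Z_p$ ends with each $Z_i$. If $c$ holds a path
labelled $Z$ that ends at $v$, then it holds all the paths labelled $w_i$ from $v$. These
cover the ball of radius $\ell+1$ about $vx^{\ell+2}$, so $c\in F$. By symmetry,
$Z(x^{-1},y^{-1})$ has the same property.

Choose a reduced word $Z'$ in the normal closure of $[x^2,y^2]$ that contains $Z$ and begins
and ends with $y$. Let $b$ be an integer, large in terms of $|Z'|$, $\rho$ and $\Delta_0$
but independent of $n$. Put $D_j(x,y)=x^jZ'x^{-j}Z'$ and
$$
W_1=\prod_{j=b}^{2b-1}D_j(x,y),\qquad W_2=\prod_{j=2b}^{3b-1}D_j(x^{-1},y^{-1}),\qquad
P=\la W_1,W_2\ra\le V(\Gamma).
$$
The bouquet $\Theta$ of two circles labelled $W_1,W_2$ is a folded graph, so $P$ is free of
rank 2. Let $T_P\subset T$ be the universal cover of $\Theta$. A {\em key} is a subpath
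$x^{-j}Z'x^{j+1}$ of $W_1$, or the analogous subpath of $W_2$. Each reduced path of $100b$
edges in $\Theta$ contains a key or its inverse. The runs of length at least $b$ have lengths
$b,b,b+1,b+1,\dots$ in $W_1$, and $2b,2b,2b+1,2b+1,\dots$ in $W_2$. The only other long run
has length $3b$ and passes through the base point. So a key is the only path in $\Theta$,
from corner to corner, with its sequence of run lengths.

Let $Y$ be the neighborhood given by $H4$ of the union of all segments between points $fwo$,
where $f\in F$ and $w$ is a vertex of $T_P$. It is invariant under $F\times P$. As $F$ moves
each $wo$ by $O(1)$, it is $O(a)$-close to the union of the broken lines of $T_P$.

Suppose that $Y$ and $\gamma Y$ have overlap greater than $1000bL$. Then there are reduced
paths $\pi,\pi'$ in $T_P$, of at least $900b$ edges, such that the broken line of $\pi'$ and
the $\gamma$-translate of that of $\pi$ are $O(a)$-close apart from their end edges. Away from
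the ends, each corner of either line is $O(a)$-close to a corner of the other. Otherwise, by
\eqref{ax}, two consecutive runs would have the same axis. Since $L\gg a$, the element
$\gamma$ therefore matches runs with runs of the same number of edges, and by \eqref{ax} it
matches their axes. So it matches a lift of a key with another lift of the same key. Hence,
for some $w\in P$, the element $c=w^{-1}\gamma$ fixes the ends of the axis of each run of a
lift of a key. As these axes are not all equal, $c$ is not loxodromic, and so it lies in the
corresponding radicals. Thus $c$ holds a path labelled $Z$ or $Z(x^{-1},y^{-1})$, and
$\gamma\in F\times P$.

This shows that $\St(Y)=F\times P$ and that distinct translates of $Y$ have overlap at most
$1000bL$. Since $|W_i|\ge2b^2$, nontrivial elements of $P$ have stable length at least $b^2L$.
So $P$ is separated, with $\lambda=\Delta_0/(1000bL)$.
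\end{proof}

A simpler version of this construction raises the rank. In the free group on
$x_1,\dots,x_k,y,z$, where $k\ge0$, put
$$U_i=\prod_{j=ib}^{ib+b-1}y^jz\quad(i=1,2,3),\qquad P_k=\la x_1,\dots,x_k,U_1,U_2,U_3\ra .$$
In the Cayley tree, give the $y$- and $z$-edges length $L=1/\lambda_0$ and the other edges
length $b^2L$. This is a 1-pair. The Stallings graph of $P_k$ is obtained by folding only the
initial and terminal pieces, of at most $4b$ edges, of the loops $U_i$. So the listed
generators form a basis, and nontrivial elements of $P_k$ have stable length at least
$b^2L/2$. Each word $x_i$ or $zy^jz$, $j>0$, is read at most once in this graph, and each
reduced path of length $100bL$ meets an $x_i$-edge or contains a word $(zy^jz)^{\pm1}$. Hence
the minimal subtree $Y$ of $P_k$ has overlap at most $1000bL$ with $\gamma Y$ whenever
$\gamma\notin P_k$. So $P_k$ is separated, again with $\lambda=\Delta_0/(1000bL)$.

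By Lemmas 7 and 8, $\HH$ contains a subgroup $B_0\cong B(2,n)$, the image of a separated
subgroup, with a basis $y_0,z_0$. Suppose that $B_k\cong B(k+2,n)$ has been constructed, with
a basis $x_1,\dots,x_k,y_k,z_k$. Let $x_{k+1},y_{k+1},z_{k+1}$ be the values of $U_1,U_2,U_3$
at $y_k,z_k$, and put
$$B_{k+1}=\la x_1,\dots,x_{k+1},y_{k+1},z_{k+1}\ra\le B_k.$$
By Lemma 7 for $P_k$, this is a free Burnside group on the listed generators. Consequently,
$H=\la x_1,x_2,\dots\ra\le\HH$ is isomorphic to $B(\infty,n)$.

Let $K$ be a normal subgroup of $H$ such that $M=H/K$ is $\nu(n)$-tame, and let
$h\in H\cap\la K\ra^{B(m,n)}$. For some $k$, the element $h$ lies both in
$H_k=\la x_1,\dots,x_k\ra$ and in the normal closure of $K\cap H_k$. Define $\psi:B_k\to M$ by
$\psi(x_i)=x_iK$ and $\psi(y_k)=\psi(z_k)=1$. Its image is admissible. By Lemma 7, enlarging
the target each time, we extend $\psi$ to $B_{k-1},\dots,B_0$ and finally to $B(m,n)$. The
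extension kills $K\cap H_k$, and hence kills $h$. Therefore $h\in K$.

Finally, each countable group of exponent $n$ has the form $H/K$. If it is $\nu(n)$-tame, then
it embeds in the quotient of $\HH$ by $\HH\cap\la K\ra^{B(m,n)}$. \qed
\medskip

We have not proved that $H$ is a $Q$-subgroup when $n$ is even, and this part of the questions
in \cite{I03} remains open. Every group of exponent $n$ satisfies $T2$ with $\nu=n$, while
our bound is $\nu=n^{1-o(1)}$. The following example shows a new phenomenon at the end of this
range. For $n=2^k\ge4$, let $h$ be an element of order $n$ that cyclically permutes the
generators of an elementary abelian 2-group $C=\la c_0,\dots,c_{n-1}\ra$, subject only to
$c_0\cdots c_{n-1}=1$. Then $C\rtimes\la h\ra$ has exponent $n$. In any larger group of
exponent $n$, let $z$ centralize $c_0,\dots,c_{n-3}$. The successive conjugates of $c_0$ by
$zh$ are
$$c_0,\ \dots,\ c_{n-3},\ zc_{n-2}z^{-1},\ c_{n-1},$$
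and neighboring terms commute. Hence $zCz^{-1}$ centralizes $C$. Any embedding of all countable
groups of exponent $2^k$ in 2-generator groups of the same exponent would have to accommodate
relations of this kind.

\end{document}
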